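# LDPC concentration from the birthday bound, with or without decoder faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varshney proved that the fraction of incorrect messages in a faulty iterative decoder for a random LDPC code is exponentially concentrated, both around its mean and around the density-evolution value. Known proofs combine a birthday bound, which shows that neighbourhoods are usually trees, with a martingale or bounded-differences argument. We show that the second ingredient is unnecessary. The birthday bound, applied to $k$ random edges in succession, bounds the $k$-th moment of the error fraction. Markov's inequality then gives the whole theorem, with the same exponent of order $\epsilon^2 n$. The proof is self-contained and covers irregular codes without change.

## 1. The theorem and its known proofs

Choose a code from the $(d_v,d_c)$-regular LDPC ensemble of length $n$ and send the all-one codeword over a memoryless channel. Run $\ell$ iterations of a message-passing decoder whose nodes and wires suffer independent noise. Let $Z$ be the number of incorrect messages among the $nd_v$ variable-to-check messages of the last iteration. Let $p$ be the probability that such a message is incorrect when its directed neighbourhood of depth $2\ell$ is a tree.

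**Concentration theorem** (Varshney [1, Theorems 2–4]). *There are positive constants $\beta,\gamma$, depending only on $d_v,d_c,\ell$, such that for every $\epsilon>0$,*

$$\Pr\big[\,|Z-\mathbb EZ|>nd_v\epsilon/2\,\big]\le 2e^{-\beta\epsilon^2n},\tag{A}$$

*and, if $n>2\gamma/\epsilon$,*

$$|\mathbb EZ-nd_vp|<nd_v\epsilon/2,\tag{B}$$

$$\Pr\big[\,|Z-nd_vp|>nd_v\epsilon\,\big]\le 2e^{-\beta\epsilon^2n}.\tag{C}$$

This is the main theorem of [1]. It justifies density evolution for faulty decoders, on which the examples and applications of that paper rest.

### Previous proofs

For fault-free decoders the theorem is due to Richardson and Urbanke [2], building on Luby, Mitzenmacher, Shokrollahi and Spielman [3]. Varshney extends their proof, which has four ingredients:

1. A birthday bound, showing that one neighbourhood is a tree with probability $1-O(1/n)$.
2. Bounds on how many messages can be affected by swapping two edges, or by changing a channel output or a noise value.
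3. A Doob martingale that exposes the edges and the noise. The edges are dependent, so a switching argument is needed to bound its increments.
4. The Azuma–Hoeffding inequality.

Raginsky and Sason [4, §2.5.5] tighten the constants of the fault-free argument. The shortest version I know replaces steps 3 and 4 by citations of bounded-differences inequalities for independent variables and for random permutations or pairings [5, 6]. This moves those steps into the cited results. Recent proofs for related ensembles still combine a tree approximation with bounded differences [7, Appendix III], [8, Appendix B].

The usual way to avoid martingales is the second-moment method (see the discussion in [9, Appendix A.1]). It gives a tail that is only polynomially small in $n$, so it does not prove (A) or (C).

### What is new

We prove (A), (B) and (C) from ingredient 1 and Markov's inequality. Ingredients 2, 3 and 4 are dropped. The only change to ingredient 1 is that the birthday count also includes the nodes of neighbourhoods examined earlier. To my knowledge, this proof of the theorem is new.

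The underlying devices are known. Bounding a tail by the probability that a random sample consists entirely of ones goes back to Schmidt, Siegel and Srinivasan [10] and Impagliazzo and Kabanets [11]. Saks, Srinivasan and Valieva [12] give recent applications. Cryptographers combine this idea with on-demand sampling of a random function in "multi-instance games" [13], and that pattern is the closest relative of our argument. Exploring a random matching by rejection sampling is also standard; see [14, §4].

## 2. Model and statement

**Graph.** Each variable node and each check node owns as many *sockets* as its degree. Variable degrees are at most $d_v$ and check degrees are at most $d_c$, where $d_v,d_c\ge2$. There are $N$ sockets on each side, and a uniformly random perfect matching joins the two sides. Write $\pi(s)$ for the partner of socket $s$ and $[s]$ for the node that owns $s$. The regular ensemble of [1] is the case in which all degrees equal their bounds, so that $N=nd_v$.

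**Noise.** The *mark* $\xi_v$ of a node $v$ lists its channel output (if it is a variable node), its computation noise and the noise on its outgoing wires, for all iterations. We assume only that the marks are independent of one another and of $\pi$. This holds in the model of [1].

**Decoder.** Number the half-iterations $t=0,\dots,2\ell$. Variable nodes send when $t$ is even and check nodes when $t$ is odd. Let $M_t(s)$ be the message sent from socket $s$ at time $t$, as received at the other end of the wire. Then

$$M_0(s)=f_{0,s}(\xi_{[s]}),\qquad M_t(s)=f_{t,s}\Big(\xi_{[s]},\ \big(M_{t-1}(\pi(r))\big)_{r}\Big),$$

where $r$ ranges over the sockets of $[s]$ other than $s$. The measurable maps $f_{t,s}$, the message alphabet and the measurable set of "incorrect" values are arbitrary. A tie-breaking coin can be included in the mark.

Let $Z$ count the variable sockets $s$ for which $M_{2\ell}(s)$ is incorrect, and put $X=Z/N$.

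**Tests.** The message $M_t(s)$ is computed by the following recursion.

> **Visit**$(s,t)$. Read the mark of $[s]$. If $t>0$, then for each other socket $r$ of $[s]$ in turn, look up $\pi(r)$ and call **Visit**$(\pi(r),t-1)$. Apply $f_{t,s}$ and return the result.

A *test* draws a uniform variable socket $s$ and calls **Visit**$(s,2\ell)$. It outputs $1$ if the result is incorrect and $0$ otherwise.

An *ideal test* runs the same program but reuses nothing. Each look-up is answered by an independent uniform draw from the $N$ sockets on the opposite side. Each read is answered by an independent sample of that node's mark. Let $p$ be the probability that an ideal test outputs $1$.

This is the $p$ of Section 1. In the regular model, all nodes on one side have the same update rule and noise law. Both in an ideal test and on a tree-like neighbourhood, the inputs to a node are i.i.d. and independent of its mark. By induction on $t$, the messages therefore have the same law in the two settings. For irregular codes, the owner of a uniform socket has the edge-perspective degree distribution, so $p$ is again the usual density-evolution value.

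Put $q=(d_v-1)(d_c-1)$. A test makes at most $a$ visits to variable nodes and at most $b$ visits to check nodes, where

$$a=\sum_{i=0}^{\ell}q^i,\qquad b=(d_v-1)\sum_{i=0}^{\ell-1}q^i .$$

Define

$$\delta=\frac{d_va^2+d_cb^2}{N}.$$

**Theorem.** *We have $|\mathbb EX-p|\le\delta/2$. Moreover, for both $m=p$ and $m=\mathbb EX$, and for every $\epsilon>0$,*

$$\Pr\big[\,|X-m|\ge\epsilon\,\big]\le2\exp\Big(-\frac{\epsilon^2}{8\delta}\Big).\tag{1}$$

This contains (A), (B) and (C), with

$$\gamma=a^2+\frac{d_c}{d_v}\,b^2,\qquad \beta=\frac1{32\gamma}.$$

Indeed, $\delta=\gamma/n$ in the regular ensemble. The first assertion gives (B). Inequality (1) with $m=\mathbb EX$ and deviation $\epsilon/2$ gives (A), and with $m=p$ it gives (C).

## 3. Proof

Run tests one after another on the same graph and the same marks, with independent starting sockets. Call their outputs $I_1,I_2,\dots$.

**Lemma (birthday bound).** *For every $j\ge1$,*

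$$\big|\Pr[I_j=1\mid I_1,\dots,I_{j-1}]-p\big|\le\big(j-\tfrac12\big)\delta .$$

*Proof.* Generate the marks and the matching only as the tests need them. Sample a mark when it is first read. To look up the partner of a socket $r$ that is not yet matched, draw uniformly from all $N$ opposite sockets until an unmatched one appears, and match it to $r$. This gives the correct distribution, because a uniform matching conditioned on some of its pairs is uniform on the remaining sockets.

Condition on everything generated in the first $j-1$ tests. Call a node *old* once it has been visited, in an earlier test or in the current one, and *new* until then. A *collision* is a draw that lands on a socket of an old node. The choice of the starting socket counts as a draw.

Until its first collision, test $j$ behaves exactly like an ideal test, for two reasons.

- A new node has no matched sockets and its mark has not been read. So a draw that lands on it is accepted, and its mark is sampled afresh.
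- Every socket $r$ that is looked up is still unmatched, so the look-up is answered by a draw. Indeed, $[r]$ was new when its visit began, and only a collision could have matched $r$ since then.

Feed an ideal test the same draws and samples, up to and including the first collision, and independent ones afterwards. Its output equals $I_j$ unless a collision occurs. It remains to bound the probability of a collision.

If there has been no collision before the $i$-th draw on the variable side, then $i\le a$ and at most $(j-1)a+i-1$ variable nodes are old. Each of them owns at most $d_v$ of the $N$ sockets. So the probability that the first collision occurs on the variable side is at most

$$\sum_{i=1}^{a}\big((j-1)a+i-1\big)\frac{d_v}{N}\le\big(j-\tfrac12\big)\frac{d_va^2}{N}.$$

The same count gives $(j-\frac12)d_cb^2/N$ for the check side. The two bounds add up to $(j-\frac12)\delta$. ∎

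*Proof of the theorem.* Given the graph and the marks, the outputs $I_j$ are independent and each equals $1$ with probability $X$. In particular $\mathbb EX=\Pr[I_1=1]$, and the lemma with $j=1$ gives $|\mathbb EX-p|\le\delta/2$.

For either choice of $m$, the conditional probability in the lemma is therefore within $j\delta$ of $m$. Multiplying conditional probabilities, we get for every integer $k\ge1$

$$\mathbb E[X^k]=\Pr[I_1=\dots=I_k=1]\le(m+k\delta)^k.\tag{2}$$

We may assume $\epsilon\le1$, since otherwise the event in (1) is empty. We may then assume $\epsilon\ge2\delta$, since otherwise the right side of (1) exceeds $2e^{-1/4}>1$.

Take $k=\lfloor\epsilon/(2\delta)\rfloor$, so that $k\delta\le\epsilon/2$ and $k\ge\epsilon/(4\delta)$. By Markov's inequality, (2) and $1-u\le e^{-u}$,

$$\Pr[X\ge m+\epsilon]\le\Big(\frac{m+\epsilon/2}{m+\epsilon}\Big)^{k}\le\exp\Big(-\frac{k\epsilon}{2(m+\epsilon)}\Big)\le\exp\Big(-\frac{\epsilon^2}{8\delta(m+\epsilon)}\Big).\tag{3}$$

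This event is empty unless $m+\epsilon\le1$, so its probability is at most $e^{-\epsilon^2/(8\delta)}$. Exchanging the outputs $0$ and $1$ replaces $X$ by $1-X$ and $m$ by $1-m$, and gives the same bound for $\Pr[X\le m-\epsilon]$. ∎

## 4. Complements

The proof of (A), (B) and (C) is complete, and does not use this section.

**Constants.** For the $(3,6)$ ensemble, $\gamma<\frac43\cdot100^\ell$ and so $1/\beta<43\cdot100^\ell$. The value computed in [1, Appendix B] is $\frac13(544+80\ell)\,324^\ell$. We have not optimized our constants and do not claim an improvement for every pair of degrees.

**Small error rates.** Faulty decoders often cannot reach error probability zero, so [1] aims at a small target $\eta$. If $p\le\eta$ and $\eta\ge2\delta$, then (3) with $m=p$ and $\epsilon=\eta$ gives

$$\Pr[X\ge2\eta]\le e^{-\eta/(16\delta)}.$$

The exponent has order $\eta n$, whereas (C) gives order $\eta^2n$. Bounds of this shape are usually obtained from Talagrand-type inequalities such as [15].

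**Individual codes.** Let $Y=\mathbb E[X\mid\pi]$ be the message error probability of the chosen code, averaged over the noise. Jensen's inequality gives $\mathbb E[Y^k]\le\mathbb E[X^k]$ and $\mathbb E[(1-Y)^k]\le\mathbb E[(1-X)^k]$. Hence (1) also holds for $Y$.

**Other error counts.** To count check-to-variable messages, start each test at a uniform check socket with $t=2\ell-1$. The same proof applies with the same $\delta$.

To count incorrect bit decisions, start at a uniform variable node, look up all its sockets and apply the decision rule. The numbers of visits are at most $2a$ and $2b$. The starting draw hits any given node with probability $1/n\le d_v/N$. So the same proof applies with $4\delta$ in place of $\delta$. In both cases $p$ is defined by the corresponding ideal test.

**Other codewords.** For completeness, we recall why the all-one codeword suffices for symmetric systems [1, Theorem 1], [2]. Assume the following.

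- The channel is output-symmetric.
- The variable-node and wire maps change sign when all their arguments, including the noise, change sign.
- The variable-node and wire noises are independent and have symmetric laws.
- A check-node map changes sign when any one incoming message does.

Fix the graph and a codeword $x\in\{\pm1\}^n$, and take a realization of the system with the all-one word sent. For each variable node $v$, multiply by $x_v$ its channel output, its computation noise, any fair tie-breaking signs, and the noise on all wires into or out of $v$. The result is distributed as the system with $x$ sent.

By induction on $t$, every message into or out of $v$ is multiplied by $x_v$. At variable nodes and wires this follows directly from the sign condition. At a check node it holds because the codeword symbols on the other sockets have product $x_v$. Thus exactly the same messages are incorrect, and the law of $Z$ given the graph does not depend on $x$.
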